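\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\seq}[1]{\{#1\}}

\begin{document}

\title[On products of conditional expectations]{On almost sure convergence for products of conditional expectations: Crossings, local stability and $L\log L$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a product of finitely many conditional expectations. For two factors, Rota's theorem shows that $T^nf$ converges almost surely whenever $f\in L\log L$. For three or more factors his martingale argument is unavailable, and the known convergence theorems require $f\in L_p$ for some $p>1$. We prove convergence on $L\log L$ for any number of factors, and in fact on the much larger class $L(\log\log L)^\beta$ for any $\beta>1$, with a bound on fluctuations that is independent of the probability space. This is an instance of a general theorem on Markov operators satisfying a sector condition, which also covers convolution powers of measures with bounded angular ratio. The proof starts from an $L_1$ inequality for the mass that crosses a fixed level, and combines it with an estimate on regions of local stability.
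\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Conditioning a random variable repeatedly on finitely many $\sigma$-algebras, taken in cyclic order, produces one of the most basic sequences in probability that is not a martingale. Its convergence in norm is classical. Almost sure convergence is more delicate, and depends on how integrable the initial variable is. In this paper we show that very little more than a first moment is needed. Our first step, truncation at a fixed level, is suggested by the use of crossings by Neri and Powell \cite{NP} for $L_1$-bounded processes.

\subsection{Background: Iterated conditional expectations}

Let $(\Omega,\mathcal F,\PP)$ be a probability space, and let $\mathcal F_1,\ldots,\mathcal F_d$ be sub-$\sigma$-algebras, each containing the null sets. Put
\[
T:=E_d\cdots E_1\ \ \ \mbox{where } E_jf:=\EE[f\mid\mathcal F_j].
\]
Halperin \cite{Hal} proved that $T^nf$ converges in $L_2$ for $f\in L_2$. For $d=2$, almost sure convergence was established by Burkholder and Chow \cite{BCh} in $L_2$, and follows from a theorem of Stein \cite{Stein} in $L_p$ for $p>1$. Rota then represented the iterates through a reverse martingale, which yields the following.

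\begin{theorem}[Rota \cite{Rota}, cf.\ \cite{Bur}]
If $d=2$ and $\EE[|f|\log^+|f|]<\infty$, then $T^nf$ converges almost surely.
\end{theorem}

Ornstein \cite{Orn} showed that $f\in L_1$ is not enough, even for $d=2$.

Rota's argument uses the fact that an alternating product of two projections can be written as a palindrome, and this fails for $d\geq 3$. The $L_2$ case then stayed open until the work of Delyon and Delyon \cite{DD} in 1999, which Cohen \cite{Coh} extended to $L_p$ for $p>1$. This leaves the question of whether Rota's theorem holds for three or more $\sigma$-algebras. To the best of our knowledge it has remained unanswered.

\subsection{Main contributions}

We answer this question positively, under a much weaker hypothesis than Rota's. For $t\geq 0$ and $\beta>1$ write
\[
\ell(t):=\log\log(e^e+t)\ \ \ \mbox{and}\ \ \ \Phi_\beta(t):=t\,\ell(t)^\beta .
\]

\begin{theorem}[Products of conditional expectations]
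\label{res:products}
Let $T=E_d\cdots E_1$ for any $d\geq1$, and suppose that $\EE[\Phi_\beta(|f|)]<\infty$ for some $\beta>1$. Then
\[
T^nf\to\EE[f\mid\mathcal F_1\cap\cdots\cap\mathcal F_d]\ \ \ \mbox{almost surely}.
\]
In particular, this holds for all $f\in L\log L$. Moreover, for all $a>0$,
\[
\PP\Big(\sup_{n\in\NN}|T^nf|>a\Big)\leq C_\beta\, d^7\,\EE\big[\Phi_\beta(|f|/a)\big]
\]
where $C_\beta$ depends only on $\beta$.
\end{theorem}

The proof uses only positivity and two $L_2$ inequalities, which define what we call \emph{sectorial} operators. Neither self-adjointness nor normality is required. For all such operators we obtain a maximal inequality (Theorem \ref{res:maximal}) and an explicit bound on the number of $\varepsilon$-fluctuations (Theorem \ref{res:finitary}). As a second application, we show that the convolution powers of any probability measure on $\ZZ$ with bounded angular ratio converge almost surely on $L(\log\log L)^\beta$, with no moment or regularity assumption on the measure (Theorem \ref{res:convolution}).

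\subsection{The underlying idea}

Our first step resembles the method of \cite[Section 6]{NP}, which is to restrict a process to a bounded range, and to control its oscillations there by crossings of fixed levels, which cost only an $L_1$ norm. Tightness deals with everything outside that range. It cannot be applied literally here: an $L_1$ bound on the crossings of the paths $n\mapsto T^nf(\omega)$ would give convergence for all $f\in L_1$, contrary to Ornstein's example.

We therefore count the \emph{mass} that crosses a level, which is at most $\EE|f|$. From this we bound the oscillation in time of a majorant of the truncated orbit. It follows that, outside an event of probability $O(\EE|f|\log R)$, the orbit never stays above the level throughout a window $[n,n+n/R]$. A separate argument shows that for $|f|\leq H$ all such windows are regions of local stability, with $R$ a power of $\log H$. The orbit then cannot rise far above the level at all, and the price is $\log R\approx\log\log H$.

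\subsection{Related work}

Le Merdy and Xu \cite{LX1,LX2} prove maximal and variational inequalities on $L_p$, $1<p<\infty$, for the powers of positive analytic contractions. Cohen, Cuny and Lin \cite{CCL} treat, among other operators, convex combinations of products of conditional expectations on the same spaces. At the endpoint, Li, Li and Li \cite{LLL} have recently obtained a weak type estimate for the square function of the Poisson semigroup. That semigroup is dominated by ergodic averages, which is not the case for the powers studied here.

Several of our tools have known counterparts. The energy bound for truncations in Lemma \ref{res:crossing} is familiar from parabolic equations with $L_1$ data \cite{BG}. The majorant in Proposition \ref{res:majorant} is a discrete form of a construction from Pierre's work on parabolic capacity \cite{Pie}, and the half derivative in time goes back to Lions and Kaplan (see \cite{Kap}). Playing ergodic averages against higher differences in $L_2$ is an idea of Stein \cite{Stein}. The square function estimates of Section \ref{sec:square} are known in substance \cite{DD,Coh,LX1}, and we prove them because we need explicit constants.

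\subsection{Organisation}

Section \ref{sec:sectorial} introduces sectorial operators. Sections \ref{sec:crossings} and \ref{sec:stability} contain our two main estimates, on crossings and on local stability, and Section \ref{sec:convergence} combines them. Applications, including the proof of Theorem \ref{res:products}, are given in Section \ref{sec:applications}, and Section \ref{sec:future} lists some open questions.

\section{Sectorial operators}
\label{sec:sectorial}

Random variables are real-valued unless stated otherwise. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L_2$, and $[m;n]:=\{m,\ldots,n\}$. The letter $C$ denotes absolute constants, and $C_\beta$ constants depending only on $\beta$. We will use that $\ell\geq1$ and $\ell(st)\leq\ell(s)+\ell(t)$.

A positive linear operator $T$ on $L_1$ is \emph{sub-Markov} if $T1\leq 1$ and $\norm{Tf}_1\leq\norm{f}_1$ for all $f$. Such an operator is a contraction on every $L_p$, and its $L_2$-adjoint $T^*$ extends to a sub-Markov operator. Let $M_n(T):=\frac1{n+1}\sum_{j=0}^nT^j$. Hopf's maximal inequality (see \cite[Chapter 1]{Kre}) states that
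\begin{equation}
\label{eqn:hopf}
\PP\Big(\sup_{n\in\NN}M_n(T)f>a\Big)\leq\frac{\EE[f]}{a}\ \ \ \mbox{for all $f\geq0$ and $a>0$}.
\end{equation}

\subsection{The sector condition}

Given a sub-Markov operator $T$, define
\[
L:=I-T,\qquad \cE(f):=\ip{Lf}{f},\qquad D(f):=\norm{f}^2-\norm{Tf}^2 .
\]
Then $D\geq0$, and expanding $\norm{f-Lf}^2$ gives
\begin{equation}
\label{eqn:identity}
2\cE(f)=D(f)+\norm{Lf}^2 .
\end{equation}

\begin{definition}
Let $\kappa\geq1$. A sub-Markov operator $T$ is \emph{$\kappa$-sectorial} if for all $f,g\in L_2$:
\begin{enumerate}
\item[(S1)] $|\ip{Lf}{g}|\leq\kappa\,\cE(f)^{1/2}\cE(g)^{1/2}$,\smallskip
\item[(S2)] $\cE(f)\leq\kappa D(f)$.
\end{enumerate}
\end{definition}

Condition (S1) is the sector condition from the theory of non-symmetric Dirichlet forms \cite{MR}, while (S2) rules out periodicity.

\begin{lemma}
\label{res:closure}
The class of $\kappa$-sectorial operators is closed under adjoints and finite convex combinations. If $T$ belongs to it, so does $\rho T$ for $0\leq\rho\leq1$.
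\end{lemma}

\begin{proof}
The operators $T$ and $T^*$ have the same form $\cE$, so (S1) passes to $T^*$. By \eqref{eqn:identity}, (S2) says that $\norm{Lf}^2\leq(2-1/\kappa)\cE(f)$ for all $f$. This is equivalent to $I-tL$ being an $L_2$-contraction for $t:=2/(2-1/\kappa)$, a property which also passes to adjoints.

If $T=\sum_ip_iT_i$ is a convex combination then, in the obvious notation, $\cE=\sum_ip_i\cE_i$ and $D\geq\sum_ip_iD_i$. This gives (S2), and (S1) follows by Cauchy--Schwarz. Finally, the zero operator is $\kappa$-sectorial for every $\kappa\geq1$.
\end{proof}

\subsection{Square functions}
\label{sec:square}

\begin{lemma}
\label{res:square}
Let $T$ be $\kappa$-sectorial and $f\in L_2$. Then
\begin{enumerate}[(i)]
\item $\sum_{n\geq0}(n+1)\norm{LT^nf}^2\leq2\kappa^4\norm{f}^2$,\smallskip
\item $\sum_{n\geq1}n^{2k-1}\norm{L^kT^nf}^2\leq(2\kappa^2k)^{2k}\norm{f}^2$ for every integer $k\geq1$.
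\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_n:=LT^nf$ and $a_n:=\norm{g_n}^2$, so that $D(g_n)=a_n-a_{n+1}$. By (S1) and (S2),
\[
a_n=\ip{LT^nf}{g_n}\leq\kappa^2D(T^nf)^{1/2}(a_n-a_{n+1})^{1/2}.
\]
Let $A_N:=\sum_{n=0}^N(n+1)a_n$. We have $\sum_nD(T^nf)\leq\norm f^2$ by telescoping, and summation by parts gives $\sum_{n=0}^N(n+1)^2(a_n-a_{n+1})\leq2A_N$. Cauchy--Schwarz therefore yields $A_N\leq\kappa^2\norm{f}(2A_N)^{1/2}$, which proves (i).

Since $\seq{a_n}$ is nonincreasing, $A_n\geq(n+1)^2a_n/2$. Hence $LT^n$ has norm at most $2\kappa^2/(n+1)$ on $L_2$. For (ii), let $q:=\lfloor n/k\rfloor$. Then $n\leq k(q+1)$ and $L^kT^n=T^{n-kq}(LT^q)^k$, so
\[
n^{2k-1}\norm{L^kT^nf}^2\leq k^{2k-1}(2\kappa^2)^{2k-2}(q+1)a_q .
\]
Each $q$ arises from at most $k$ values of $n$, and so (ii) follows from (i).
\end{proof}

\section{From crossings to long visits}
\label{sec:crossings}

Our aim in this section is to bound, in terms of $\EE[f]$ alone, the probability that an orbit stays above a fixed level for a long time. By scaling we may take the level to be $1$.

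\subsection{A crossing inequality}

Let $T$ be sub-Markov and $0\leq f\in L_1$. Define
\[
u_n:=T^nf\ \ \mbox{and}\ \ v_n:=\min\{u_n,1\}\ \ \mbox{for $n\geq0$},\qquad v_n:=0\ \ \mbox{for $n<0$},
\]
and let $r_n:=v_n-Tv_{n-1}$ for $n\in\ZZ$. For $n\geq1$ the identity $u_n=Tu_{n-1}$ gives
\begin{equation}
\label{eqn:r}
r_n=T(u_{n-1}-1)^+-(u_n-1)^+ .
\end{equation}
Thus $r_n$ is the mass carried from above the level to below it at step $n$. When $T$ preserves expectations, $\EE[r_n]$ is the change in $\EE[(u_n-1)^+]$, up to sign. This is the same quantity that pays for crossings in Doob's inequality.

\begin{lemma}[Crossing inequality]
\label{res:crossing}
We have $r_n\geq0$ for all $n$, and
\[
\sum_{n\in\ZZ}\EE[r_n]\leq\EE[f],\qquad\sum_{n\in\ZZ}D(v_n)\leq2\,\EE[f].
\]
\end{lemma}

\begin{proof}
For $n\geq 1$ we have both $Tv_{n-1}\leq u_n$ and $Tv_{n-1}\leq1$, so $r_n\geq0$. Also $r_0=v_0$, and $r_n=0$ for $n<0$. By \eqref{eqn:r} and telescoping, $\sum_{n\geq1}\EE[r_n]\leq\EE[(f-1)^+]$. Adding $\EE[r_0]$ gives the first bound. For the second, note that
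\[
\norm{v_n}^2-\norm{Tv_{n-1}}^2=\ip{r_n}{v_n+Tv_{n-1}}\leq2\,\EE[r_n].
\]
The sum of the left-hand side over $n\in[0;N]$ is $\norm{v_N}^2+\sum_{n<N}D(v_n)$.
\end{proof}

\subsection{Oscillation in time}

For a square summable sequence $\seq{x_n}_{n\in\ZZ}$ we write $\hat x(\theta):=\sum_nx_ne^{-in\theta}$ and
\[
\cO\seq{x_n}:=\frac1{2\pi}\int_{-\pi}^{\pi}|1-e^{i\theta}|\,|\hat x(\theta)|^2\,d\theta .
\]
This is comparable to $\sum_{i\neq j}|x_i-x_j|^2/(i-j)^2$, so it measures oscillation at all time scales together. For a sequence of random variables we apply $\cO$ pointwise.

The sequence $\seq{v_n}$ solves $v_n=Tv_{n-1}+r_n$, but the source $\seq{r_n}$ is controlled only in $L_1$. We remove it by adding the solution of the adjoint equation with the same source.

\begin{proposition}
\label{res:majorant}
Let $T$ be $\kappa$-sectorial with norm $\rho<1$ on $L_2$, and let $f\geq0$ be bounded. Then there are nonnegative random variables $\seq{w_n}_{n\in\ZZ}$ with $\sum_n\norm{w_n}^2<\infty$ such that
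\begin{enumerate}[(i)]
\item $w_n\geq v_n$ for all $n$,\smallskip
\item $\EE[w_{-1}]\leq\EE[f]$, and $w_{-1-j}=(T^*)^jw_{-1}$ for all $j\geq0$,\smallskip
\item $\EE[\cO\seq{w_n}]\leq96\kappa^6\,\EE[f]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define
\[
p_n:=\sum_{k>n}(T^*)^{k-n-1}r_k\ \ \ \mbox{and}\ \ \ w_n:=v_n+p_n .
\]
Since $\norm{r_k}\leq\norm{v_k}\leq\rho^k\norm f$ for $k\geq0$, the series converges and $\norm{w_n}$ decays geometrically as $n\to\pm\infty$. Parts (i) and (ii) follow from Lemma \ref{res:crossing}, as $v_n=r_n=0$ for $n<0$.

From $p_n=T^*p_{n+1}+r_{n+1}$ and $r_{n+1}=v_{n+1}-Tv_n$ we obtain
\begin{equation}
\label{eqn:w}
w_n=T^*w_{n+1}+F_n\ \ \ \mbox{where}\ \ F_n:=Lv_n+L^*v_{n+1}.
\end{equation}
Let $V:=\sum_n\cE(v_n)$ and $W:=\sum_n\cE(w_n)$, both of which are finite. By (S2) and Lemma \ref{res:crossing} we have $V\leq2\kappa\,\EE[f]$. Pairing \eqref{eqn:w} with $2w_n$, and using $2\ip{T^*w_{n+1}}{w_n}\leq\norm{T^*w_{n+1}}^2+\norm{w_n}^2$, gives
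\[
\norm{w_n}^2-\norm{T^*w_{n+1}}^2\leq2\ip{F_n}{w_n}.
\]
Now sum over $n\in\ZZ$. The left-hand side becomes at least $W/\kappa$, by (S2) for $T^*$ (Lemma \ref{res:closure}). The right-hand side becomes at most $4\kappa\sqrt{VW}$, by (S1). Hence $W\leq16\kappa^4V$.

Next, rewrite \eqref{eqn:w} as $w_n-w_{n+1}=F_n-L^*w_{n+1}$ and take Fourier transforms in $n$, with values in complex $L_2$:
\begin{equation}
\label{eqn:fourier}
(1-e^{i\theta})\hat w=L\hat v+e^{i\theta}L^*\hat v-e^{i\theta}L^*\hat w .
\end{equation}
For complex $z$ put $\cE(z):=\cE(\operatorname{Re}z)+\cE(\operatorname{Im}z)$, which is the quadratic form of $(L+L^*)/2$. Splitting into real and imaginary parts shows that (S1) holds for complex arguments with constant $2\kappa$, for both $L$ and $L^*$. Pairing \eqref{eqn:fourier} with $\hat w(\theta)$ therefore yields
\[
|1-e^{i\theta}|\,\norm{\hat w(\theta)}^2\leq2\kappa\Big(2\,\cE(\hat v(\theta))^{1/2}\cE(\hat w(\theta))^{1/2}+\cE(\hat w(\theta))\Big).
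\]
Integrating, and using Fubini, Cauchy--Schwarz and Parseval, we find
\[
\EE[\cO\seq{w_n}]\leq2\kappa\big(2\sqrt{VW}+W\big)\leq48\kappa^5V\leq96\kappa^6\,\EE[f].\qedhere
\]
\end{proof}

A bound on $\cO$ does not control individual terms of a sequence. It does control averages, with a logarithmic loss.

\begin{lemma}
\label{res:log}
Let $\seq{x_j}_{j\in\ZZ}$ be real and square summable. For integers $n\geq0$, $h\geq1$ and $q:=n+h$,
\[
\Big|\frac1h\sum_{j=n}^{q-1}x_j-\frac1q\sum_{j=-q}^{-1}x_j\Big|^2\leq11\log\Big(\frac{eq}h\Big)\,\cO\seq{x_j}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_j$ be the coefficient of $x_j$ on the left. Then $\sum_j\varphi_j=0$, $\sum_j|\varphi_j|=2$, and $\varphi$ is supported in $[-q;q]$. This gives the first two of the bounds
\[
|\hat\varphi(\theta)|\leq\min\Big\{2q|\theta|,\ 2,\ \frac{2\pi}{h|\theta|}\Big\}\ \ \ \mbox{for $|\theta|\leq\pi$}.
\]
The third comes from summing geometric series, since $|1-e^{i\theta}|\geq2|\theta|/\pi$. Splitting the integral at $|\theta|=1/q$ and $|\theta|=1/h$, we get
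\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat\varphi(\theta)|^2}{|1-e^{i\theta}|}\,d\theta\leq\frac12\int_0^\pi|\hat\varphi(\theta)|^2\,\frac{d\theta}\theta\leq1+2\log\frac qh+\pi^2 .
\]
The result follows by Parseval and Cauchy--Schwarz.
\end{proof}

\subsection{Long visits}

\begin{definition}
Let $R\geq1$. A sequence $\seq{x_j}_{j\geq0}$ makes an \emph{$R$-visit} if there are integers $n\geq0$ and $h\geq1$ with $n+h\leq Rh$ such that $x_j>1$ for all $j\in[n;n+h-1]$.
\end{definition}

\begin{theorem}
\label{res:visits}
If $T$ is $\kappa$-sectorial and $0\leq f\in L_1$, then for all $R\geq1$
\[
\PP\big(\seq{T^nf}\mbox{ makes an $R$-visit}\big)\leq5000\,\kappa^6\log(eR)\,\EE[f].
\]
\end{theorem}

\begin{proof}
A visit consists of finitely many strict inequalities. The event in question is therefore the increasing limit of the corresponding events for $\rho T$ and $\min\{f,H\}$, as $\rho\uparrow1$ and $H\uparrow\infty$. By Lemma \ref{res:closure} we may thus assume that Proposition \ref{res:majorant} applies.

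By part (ii) of that proposition and \eqref{eqn:hopf} for $T^*$, outside an event of probability at most $2\,\EE[f]$ we have
\[
\frac1q\sum_{j=-q}^{-1}w_j=M_{q-1}(T^*)w_{-1}\leq\frac12\ \ \ \mbox{for all $q\geq1$}.
\]
Suppose that this holds and that there is an $R$-visit on $[n;n+h-1]$. By part (i) we have $w_j\geq1$ on this interval, so Lemma \ref{res:log} gives $\cO\seq{w_j}\geq1/(44\log(eR))$. By part (iii) and Markov's inequality, this last event has probability at most $44\cdot96\,\kappa^6\log(eR)\,\EE[f]$.
\end{proof}

\section{Local stability}
\label{sec:stability}

Theorem \ref{res:visits} says nothing about brief excursions above the level. We now show that these are unlikely when $f$ is bounded. It is essential that the bound on $f$ affects only the length of the stable regions, and does so logarithmically, while the exceptional probability depends on $\EE[f]$ alone.

\begin{lemma}
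\label{res:polynomial}
Let $P$ be a real polynomial of degree less than $k$, and let $h\geq8k^2$ be an integer. Then
\[
\max_{0\leq x\leq h}|P'(x)|\leq\frac{32k^4}{h^2}\sum_{i=0}^h|P(i)|.
\]
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $|P|$ on $[0,h]$. A.~A.~Markov's inequality for polynomials gives $|P'|\leq2k^2M/h$ there. Hence $|P|\geq M/2$ on a subinterval of length $h/(4k^2)\geq2$, which contains at least $h/(8k^2)$ integers. It follows that $M\leq(16k^2/h)\sum_i|P(i)|$, and we substitute this into the bound for $P'$.
\end{proof}

\begin{theorem}
\label{res:stability}
Let $T$ be $\kappa$-sectorial, let $k\geq1$ be an integer, and suppose that $0\leq f\leq e^{2k}$. Define
\[
\Lambda:=3600\kappa^4\ \ \ \mbox{and}\ \ \ R:=512\Lambda^2k^4 .
\]
Then outside an event of probability at most $2\,\EE[f]$,
\[
|T^{n+i}f-T^nf|\leq1\ \ \ \mbox{for all $n\in\NN$ and $0\leq i\leq n/R$}.
\]
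\end{theorem}

\begin{proof}
Write $u_n:=T^nf$ and $\Delta u_n:=u_{n+1}-u_n$, so that $\Delta^ku_n=(-L)^kT^nf$. Let
\[
B:=\Big(\sum_{j\geq1}j^{2k-1}|\Delta^ku_j|^2\Big)^{1/2}.
\]
Since $\norm f^2\leq e^{2k}\EE[f]$, Lemma \ref{res:square} (ii) gives $\EE[B^2]\leq(2e\kappa^2k)^{2k}\EE[f]$. By Markov's inequality and \eqref{eqn:hopf}, outside an event of probability at most $2\,\EE[f]$ we have
\begin{equation}
\label{eqn:good}
B\leq(2e\kappa^2k)^k\ \ \ \mbox{and}\ \ \ \sum_{j=0}^Nu_j\leq N+1\ \ \mbox{for all $N\in\NN$}.
\end{equation}
Fix a point at which \eqref{eqn:good} holds, and some $n\in\NN$. If $n<8k^2\Lambda$ then $n/R<1$ and there is nothing to prove. Otherwise let $h:=\lfloor n/\Lambda\rfloor$, so that $h\geq8k^2$ and $h\geq n/(2\Lambda)$.

Define $P(x):=\sum_{s<k}\binom xs\Delta^su_n$, a polynomial of degree less than $k$ with $P(0)=u_n$. Newton's formula with remainder reads
\[
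u_{n+i}-P(i)=\sum_{t=0}^{i-k}\binom{i-1-t}{k-1}\Delta^ku_{n+t}.
\]
For $i\in[0;h]$ we apply Cauchy--Schwarz, together with $(k-1)!\geq(k/2e)^k$ and $k-\frac12\geq\frac k2$, to get
\begin{equation}
\label{eqn:remainder}
|u_{n+i}-P(i)|\leq\Big(\frac hn\Big)^{k-1/2}\frac B{(k-1)!}\leq\Big(\frac{4e^2\kappa^2}{\sqrt\Lambda}\Big)^k\leq\frac12 .
\end{equation}
As the $u_j$ are nonnegative, \eqref{eqn:good} and \eqref{eqn:remainder} give
\[
\sum_{i=0}^h|P(i)|\leq(n+h+1)+\frac{h+1}2\leq2n .
\]
By Lemma \ref{res:polynomial}, on $[0,h]$ we therefore have
\[
|P'|\leq\frac{64k^4n}{h^2}\leq\frac{256\Lambda^2k^4}n=\frac R{2n}.
\]
Any integer $0\leq i\leq n/R$ lies in $[0;h]$, and so satisfies $|P(i)-u_n|\leq1/2$. Combining this with \eqref{eqn:remainder} completes the proof.
\end{proof}

\section{From local stability to convergence}
\label{sec:convergence}

\subsection{Uniform boundedness}

\begin{theorem}[Maximal inequality]
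\label{res:maximal}
Let $T$ be $\kappa$-sectorial and $a>0$.
\begin{enumerate}[(i)]
\item If $f$ is bounded, then
\[
\PP\Big(\sup_{n\in\NN}|T^nf|>a\Big)\leq C\kappa^7\,\frac{\EE|f|}a\cdot\ell\Big(\frac{\norm f_\infty}a\Big).
\]
\item If $\beta>1$ and $f\in L_1$, then
\[
\PP\Big(\sup_{n\in\NN}|T^nf|>a\Big)\leq C_\beta\kappa^7\,\EE\big[\Phi_\beta(|f|/a)\big].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|T^nf|\leq T^n|f|$, we may assume that $f\geq0$.

For (i), by scaling and $\ell(2t)\leq3\ell(t)$ it is enough to treat $a=2$. Let $H:=\norm f_\infty$ and $k:=\lceil\log(e+H)\rceil$, and take $R$ as in Theorem \ref{res:stability}. Suppose that the conclusion of that theorem holds and that $T^nf>2$ for some $n$. Then $T^jf>1$ for all $j\in[n;n+h-1]$, where $h:=\lfloor n/R\rfloor+1$. As $n+h\leq(R+1)h$, this is an $(R+1)$-visit. By Theorem \ref{res:visits},
\[
\PP\Big(\sup_nT^nf>2\Big)\leq\big(2+5000\kappa^6\log(e(R+1))\big)\,\EE[f].
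\]
It remains to note that $\log(e(R+1))\leq C(1+\log\kappa+\log k)\leq C\kappa\,\ell(H)$.

For (ii), we may take $a=1$. For $j\geq0$ let $f_j$ equal $f$ where $2^j\leq\ell(f)<2^{j+1}$ and $0$ elsewhere, and let $a_j:=1/(2(j+1)^2)$. Then $f=\sum_jf_j$ and $\sum_ja_j<1$. Moreover
\[
\ell(\norm{f_j}_\infty/a_j)\leq2^{j+1}+\ell(1/a_j)\leq C2^j .
\]
By (i),
\[
\PP\Big(\sup_nT^nf>1\Big)\leq\sum_j\PP\Big(\sup_nT^nf_j>a_j\Big)\leq C\kappa^7\sum_j(j+1)^22^j\,\EE[f_j].
\]
Where $f_j\neq0$ we have $(j+1)^22^j\leq C_\beta2^{j\beta}\leq C_\beta\ell(f)^\beta$, and the result follows.
\end{proof}

\subsection{Fluctuations}

Following \cite{NP}, let $J_\varepsilon\seq{x_n}$ denote the number of $\varepsilon$-fluctuations of a sequence. This is the supremum of those $k$ for which there are indices $i_1<j_1\leq\ldots\leq i_k<j_k$ with $|x_{i_s}-x_{j_s}|\geq\varepsilon$ for all $s$. Let $V_q\seq{x_n}$ be the $q$-variation, that is, the supremum of $(\sum_s|x_{i_s}-x_{j_s}|^q)^{1/q}$ over all such families of indices. Clearly $\varepsilon J_\varepsilon^{1/q}\leq V_q$.

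We use the following case of \cite[Theorem 3.1]{LX2}: there is an absolute constant $C$ such that for every positive contraction $T$ on $L_2$ and all $g\in L_2$,
\begin{equation}
\label{eqn:LX}
\norm{V_3\seq{M_n(T)g}}\leq C\norm g .
\end{equation}
The next lemma is contained in \cite{LX2}, apart from the form of the constant.

\begin{lemma}
\label{res:variation}
If $T$ is $\kappa$-sectorial and $g\in L_2$, then $\norm{V_3\seq{T^ng}}\leq C\kappa^2\norm g$.
\end{lemma}

\begin{proof}
Put $\delta_n:=T^{n+1}g-T^ng$ and $S^2:=\sum_n(n+1)\delta_n^2$, and let
\[
y_n:=T^ng-M_n(T)g=\frac1{n+1}\sum_{j<n}(j+1)\delta_j .
\]
Then $y_n^2\leq n(n+1)^{-2}\sum_{j<n}(j+1)^2\delta_j^2$, which gives $\sum_{n\geq1}y_n^2/n\leq S^2$. The increments $\eta_n:=y_{n+1}-y_n$ equal $\delta_n-y_{n+1}/(n+1)$, so $\sum_n(n+1)\eta_n^2\leq4S^2$. With $\psi(t):=t|t|$ it follows that
\[
\sum_n|\psi(y_{n+1})-\psi(y_n)|\leq\sum_n\big(2|y_{n+1}\eta_n|+\eta_n^2\big)\leq\sum_n\Big(\frac{y_{n+1}^2}{n+1}+2(n+1)\eta_n^2\Big)\leq9S^2 .
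\]
Since $|s-t|^2\leq2|\psi(s)-\psi(t)|$, we get $V_3\seq{y_n}^2\leq V_2\seq{y_n}^2\leq18S^2$. Now apply Lemma \ref{res:square} (i) and \eqref{eqn:LX}.
\end{proof}

\begin{theorem}[Finitary convergence]
\label{res:finitary}
Let $\kappa\geq1$, $\beta>1$, $K>0$ and $\varepsilon,\lambda\in(0,1)$. For suitable constants $c$ and $c_\beta$, put
\[
M:=\exp\exp\Big[\Big(\frac{c_\beta\kappa^7K}{\lambda\varepsilon^2}\Big)^{2/(\beta-1)}\Big]\ \ \ \mbox{and}\ \ \ N:=\Big\lceil\Big(\frac{c\kappa^4M^2}{\lambda\varepsilon^2}\Big)^{3/2}\Big\rceil .
\]
Then whenever $T$ is $\kappa$-sectorial and $\EE[\Phi_\beta(|f|)]\leq K$, we have
\[
\PP\big(J_\varepsilon\seq{T^nf}\geq N\big)<\lambda .
\]
\end{theorem}

\begin{proof}
Let $\gamma:=(1+\beta)/2$. Write $f=g+b$, where $b$ equals $f$ on $\{|f|>M\}$ and vanishes elsewhere. We have $\Phi_\gamma(st)\leq2^\gamma\Phi_\gamma(s)\Phi_\gamma(t)$ and $\Phi_\gamma(4/\varepsilon)\leq C_\beta/\varepsilon^2$, as well as $\EE[\Phi_\gamma(|b|)]\leq K\ell(M)^{\gamma-\beta}$. So by Theorem \ref{res:maximal} (ii),
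\[
\PP\Big(\sup_n|T^nb|>\frac\varepsilon4\Big)\leq\frac{C_\beta\kappa^7K}{\varepsilon^2\,\ell(M)^{(\beta-1)/2}}\leq\frac\lambda3
\]
if $c_\beta$ is large enough. Outside this event, each $\varepsilon$-fluctuation of $\seq{T^nf}$ is an $\varepsilon/2$-fluctuation of $\seq{T^ng}$. By Lemma \ref{res:variation} and $|g|\leq M$,
\[
\PP\big(J_{\varepsilon/2}\seq{T^ng}\geq N\big)\leq\PP\Big(V_3\seq{T^ng}\geq\frac{\varepsilon N^{1/3}}2\Big)\leq\frac{C\kappa^4M^2}{\varepsilon^2N^{2/3}}\leq\frac\lambda3
\]
if $c$ is large enough.
\end{proof}

\begin{corollary}
\label{res:convergence}
Let $T$ be $\kappa$-sectorial, and let $\Pi$ be the $L_1$-extension of the orthogonal projection onto $\{g\in L_2\mid Tg=g\}$. If $\EE[\Phi_\beta(|f|)]<\infty$ for some $\beta>1$, then $T^nf\to\Pi f$ almost surely.
\end{corollary}

\begin{proof}
By Theorem \ref{res:finitary}, almost surely $J_\varepsilon\seq{T^nf}<\infty$ for all $\varepsilon>0$, so $\seq{T^nf}$ converges. Its limit is also the almost sure limit of $M_n(T)f$. By the mean ergodic theorem, $M_n(T)\to\Pi$ strongly on $L_2$, and hence on $L_1$ by density.
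\end{proof}

\begin{remark}
In the terminology of \cite{NP}, the bound $N$ is a modulus of finite fluctuations. By \cite[Section 4.4]{NP} it is therefore also a learnable rate of pointwise convergence. It depends on $T$ and $f$ only through $\kappa$, $\beta$ and $K$.
\end{remark}

\section{Applications}
\label{sec:applications}

To apply these results, we need only verify (S1) and (S2).

\subsection{Products of conditional expectations}

The following estimate belongs to the line of argument in \cite{Hal,DD}.

\begin{lemma}
\label{res:product:sectorial}
The operator $T=E_d\cdots E_1$ is $2d$-sectorial.
\end{lemma}

\begin{proof}
Clearly $T$ is sub-Markov. For $f\in L_2$ put $f_0:=f$ and $f_j:=E_jf_{j-1}$, and define $g_j$ from $g\in L_2$ in the same way. By Pythagoras,
\begin{equation}
\label{eqn:pythagoras}
D(f)=\sum_{j=1}^d\norm{f_{j-1}-f_j}^2 .
\end{equation}
In particular $\norm{g-g_j}^2\leq d\,D(g)$ for each $j$. Since $f_{j-1}-f_j$ is orthogonal to $g_j$,
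\[
|\ip{Lf}g|=\Big|\sum_{j=1}^d\ip{f_{j-1}-f_j}{g-g_j}\Big|\leq d\,D(f)^{1/2}D(g)^{1/2}.
\]
Taking $g=f$ gives (S2). Condition (S1) follows since $D\leq2\cE$ by \eqref{eqn:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res:products}]
Apply Theorem \ref{res:maximal} (ii) and Corollary \ref{res:convergence} with $\kappa=2d$. If $f\in L_2$ and $Tf=f$, then $D(f)=0$, so $E_jf=f$ for all $j$ by \eqref{eqn:pythagoras}. The converse is clear. Hence $\Pi$ is conditional expectation onto $\mathcal F_1\cap\cdots\cap\mathcal F_d$. Finally, $\ell(t)^2\leq C\log(e+t)$, so every $f\in L\log L$ satisfies the hypothesis with $\beta=2$.
\end{proof}

\begin{remark}
By Lemma \ref{res:closure}, the same maximal, fluctuation and convergence results hold for any finite convex combination of products of at most $d$ conditional expectations, again with $\kappa=2d$.
\end{remark}

\subsection{Convolution powers}

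Let $\mu$ be a probability measure on $\ZZ$, and write $\hat\mu(z):=\sum_j\mu(j)z^j$. We say that $\mu$ has \emph{bounded angular ratio} if, for some $\kappa\geq1$,
\[
|1-\hat\mu(z)|\leq\kappa\,(1-|\hat\mu(z)|)\ \ \ \mbox{for all $|z|=1$}.
\]
For such measures, almost sure convergence of convolution powers on $L_p$, $p>1$, is due to Bellow, Jones and Rosenblatt \cite{BJR}. Convergence on $L_1$ is known under additional moment or regularity assumptions on $\mu$ \cite{BCa,Wed,Cun}. We make no such assumption.

\begin{theorem}
\label{res:convolution}
Let $\mu$ have bounded angular ratio, and let $\tau$ be an invertible measure preserving transformation of $\Omega$. If $\EE[\Phi_\beta(|f|)]<\infty$ for some $\beta>1$, then
\[
\sum_{j\in\ZZ}\mu^{*n}(j)\,f\circ\tau^j
\]
converges almost surely as $n\to\infty$.
\end{theorem}

\begin{proof}
The sum equals $T^nf$ for the sub-Markov operator $T:=\hat\mu(U)$, where $Uf:=f\circ\tau$. On complex $L_2$ the operator $U$ is unitary. Let $\sigma_f$ be the spectral measure of $f$, and put $Q(f):=\int|1-\hat\mu|\,d\sigma_f$. The spectral theorem gives $|\ip{Lf}g|\leq Q(f)^{1/2}Q(g)^{1/2}$. Now $1-|\hat\mu|$ is at most both $1-\operatorname{Re}\hat\mu$ and $1-|\hat\mu|^2$, so $Q\leq\kappa\cE$ and $Q\leq\kappa D$. Thus $T$ is $\kappa$-sectorial, and Corollary \ref{res:convergence} applies.
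\end{proof}

\subsection{Non-reversible chains}

Suppose that a sub-Markov operator $P$ satisfies (S1) with some $\kappa\geq1$. Its lazy version $T:=(I+P)/2$ satisfies (S1) with the same constant. Since $I-2L=P$ is a contraction, we have $\norm{Lf}^2\leq\cE(f)$, and so $\cE\leq D$ by \eqref{eqn:identity}. Hence $T$ is $\kappa$-sectorial, and all results of Section \ref{sec:convergence} apply to it.

\subsection{Summary}

The table compares our integrability conditions for almost sure convergence with the earlier ones. Here $p>1$ and $\beta>1$ are arbitrary.\medskip

\begin{center}
\begin{tabular}{c|c|c}
\hline
operator & earlier class & this paper\\
\hline
two conditional expectations & $L\log L$ \cite{Rota,Bur} & $L(\log\log L)^\beta$\\
three or more & $L_p$ \cite{DD,Coh} & $L(\log\log L)^\beta$\\
convex combinations of products & $L_p$ \cite{CCL} & $L(\log\log L)^\beta$\\
bounded angular ratio & $L_p$ \cite{BJR} & $L(\log\log L)^\beta$\\
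lazy chains with sector condition & $L_p$ \cite{LX1} & $L(\log\log L)^\beta$\\
\hline
\end{tabular}
\end{center}\medskip

\section{Future work and open questions}
\label{sec:future}

Ornstein's example shows that the factor $\ell$ in Theorem \ref{res:maximal} (i) cannot simply be deleted. We have not, however, determined the optimal integrability condition, and several questions remain.

\begin{enumerate}

\item Can one take $\beta=1$ for products of three or more conditional expectations? The excess over $1$ enters our proof only when the pieces $f_j$ are summed in Theorem \ref{res:maximal} (ii).\smallskip

\item For $L_1$-bounded martingales, \cite{NP} gives a learnable rate of order $(K/\lambda\varepsilon)^2$. The bound in Theorem \ref{res:finitary} is far larger, because it is obtained by truncating $f$. Is there a polynomial bound for products of conditional expectations when $f\in L\log L$?\smallskip

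\item Suppose that $E_1,\ldots,E_d$ are applied in a non-periodic order, with each occurring at bounded gaps. The proof of Lemma \ref{res:crossing} is unaffected, but Section \ref{sec:stability} relies on iterating a single operator. Does almost sure convergence still hold, at least for bounded $f$?

\end{enumerate}

\end{document}
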